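\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cleveref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\co}{\operatorname{co}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the sharp doubling threshold\\ for approximate convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Hintum and Keevash proved that if $A,B\subset\R^d$ have equal volume, $t\in(0,1/2]$ and $|tA+(1-t)B|<(1+t^d)|A|$, then translates of $A$ and $B$ lie in a common convex set of volume $O_{d,t}(|A|)$. We give a short proof that needs neither optimal transport nor Pl\"unnecke's inequality. The same argument gives their threshold for iterated sumsets.
\end{abstract}

\section{Introduction}

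For $A,B\subset\R^d$ of the same volume and $t\in(0,1/2]$, the Brunn--Minkowski inequality says that the deficit
$$\delta_t(A,B):=\frac{|tA+(1-t)B|}{|A|}-1$$
is nonnegative. Stability results, such as those of Christ \cite{Christ}, Figalli and Jerison \cite{FJ}, and Figalli, van Hintum and Tiba \cite{FHT}, show that when the deficit is small enough, translates of $A$ and $B$ almost fill a common convex set. Van Hintum and Keevash \cite{HK} found exactly how large the deficit can be before all control of the convex hull is lost, and their theorem is used in \cite{FHT}.

In this paper we give a simpler proof of that theorem. The sets $A$ and $B$ are assumed Lebesgue measurable. If a sumset is not measurable, $|\cdot|$ denotes its inner measure.

\begin{thm}[\cite{HK}]\label{main}
Let $d\in\mathbb{N}$ and $t\in(0,1/2]$. Suppose that $A,B\subset\R^d$ satisfy $|A|=|B|$ and $|tA+(1-t)B|<(1+t^d)|A|$. Then $A$ and $B$ can be translated so that
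$$|\co(A\cup B)|\leq 16^d\big(t(1-t)\big)^{-d^2}|A|.$$
\end{thm}

The constant is $t^{-O(d^2)}$, as in \cite{HK}. We also recover the companion result for the sum $k\cdot A$ of $k$ copies of $A$.

\begin{thm}[\cite{HK}]\label{iterated}
Let $d,k\in\mathbb{N}$. Every $A\subset\R^d$ with $|k\cdot A|<(1^d+\dots+k^d)|A|$ satisfies $|\co(A)|\leq k^{d(d+2)}|A|$.
\end{thm}

\begin{rmk}
According to \cite{HK}, Theorem~\ref{iterated} was found independently by Hugelmeyer, Spink and Tidor. The case $k=2$ also follows from the Freiman-type structure theory of \cite{Locality}.
\end{rmk}

Neither threshold can be raised. As in \cite{HK}, take $A=[0,1]^d$ and $B=A\cup\{v\}$ with $v$ far away. Then $\delta_t(A,B)=t^d$ and $|k\cdot B|=1^d+\dots+k^d$, while $|\co(B)|$ is as large as we like.

Section~\ref{onedim} contains a one-dimensional lemma. Theorem~\ref{main} is proved in Section~\ref{twosets} and Theorem~\ref{iterated} in Section~\ref{repeated}.

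The plan is that of \cite{HK}: find two distant points of one set in each coordinate direction, and consider the lengths of the fibres in that direction. We carry it out differently in three places. First, the inductive choice of coordinates in \cite{HK} is replaced by a choice of $d$ differences with largest determinant, as in Auerbach's lemma. Second, for short fibres, \cite{HK} builds a subset of the sumset $S$ from an optimal transport map and then looks for volume outside it. We just split $S$ into $S\cap(S+e_i)$ and $S\setminus(S+e_i)$. The first part contains a translate of a summand, and the second by itself satisfies the Brunn--Minkowski bound. Third, for long fibres, the case analysis and the use of Pl\"unnecke's inequality are replaced by one application of the Loomis--Whitney inequality to an intersection of the two summands, one of them reflected and translated.

We quote three classical inequalities, each for nonempty compact sets. Here $\pi_i\colon\R^d\to\R^{d-1}$ deletes the $i$th coordinate, and the one-point space $\R^0$ has measure $1$.
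\begin{itemize}
\item Brunn--Minkowski (see \cite{Gardner}): $|X+Y|^{1/d}\geq|X|^{1/d}+|Y|^{1/d}$ for $X,Y\subset\R^d$.
\item Loomis--Whitney \cite{LW}: $|W|^{d-1}\leq\prod_{i=1}^d|\pi_i W|$ for $W\subset\R^d$.
\item Raikov \cite{Raikov}: $|P+Q|\geq\min\{1,|P|+|Q|\}$ for $P,Q\subset\R/\mathbb{Z}$. This is the continuous Cauchy--Davenport inequality, which \cite{HK} also uses.
\end{itemize}

\section{Sumsets on the line}\label{onedim}

The idea of reducing a sumset modulo a difference and applying Raikov's inequality is due to Ruzsa \cite{Ruzsa}; see also de Roton \cite{deRoton} and \cite[Section 2]{HK}. We need it in the following form.

\begin{lem}\label{line}
Let $P_1,\dots,P_k\subset[0,1]$ be nonempty compact sets with $\sum_j|P_j|\leq1$, and let $T\subset\R$ be a compact set containing $P_1+\dots+P_k$. Then $|T\setminus(T+1)|\geq\sum_j|P_j|$.
\end{lem}

\begin{proof}
The quotient map $q\colon\R\to\R/\mathbb{Z}$ does not increase measure, and it preserves the measure of subsets of $[0,1]$. The least element of $T$ in a residue class is not in $T+1$, so $T\setminus(T+1)$ has the same image as $T$. By Raikov's inequality,
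\[|T\setminus(T+1)|\geq|q(T)|\geq|q(P_1)+\dots+q(P_k)|\geq\sum_j|P_j|.\qedhere\]
\end{proof}

\section{Two sets: Theorem~\ref{main}}\label{twosets}

An \emph{$i$-fibre} of $E\subset\R^d$ is the intersection of $E$ with a line parallel to $e_i$, and its \emph{length} is its one-dimensional measure. For $x\in\R^{d-1}$ we write $E_x:=\{s\in\R:(x,s)\in E\}$.

The first lemma is a compression argument. Hunter, Kwan, Sauermann and Sawhney \cite[Section 4]{HKSS} combine compressions, Raikov's inequality and Brunn--Minkowski in the same way on the torus.

\begin{lem}\label{short}
Let $X,Y\subset[0,1]^d$ be nonempty compact sets and let $S=X+Y$. If, for some $i$, all $i$-fibres of $X$ and $Y$ have length at most $1/2$, then
$$|S\setminus(S+e_i)|\geq\big(|X|^{1/d}+|Y|^{1/d}\big)^d.$$
\end{lem}

\begin{proof}
We may take $i=d$. Let $X^*:=\{(x,s):x\in\pi_dX,\ 0\leq s\leq|X_x|\}$, and define $Y^*$ likewise. These sets have volumes $|X|$ and $|Y|$, and they are compact because the fibre length of a compact set is upper semicontinuous.

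For $z\in\R^{d-1}$, the set $(X^*+Y^*)_z$ is the union of the intervals $[0,|X_x|+|Y_y|]$ over all $x\in\pi_dX$ and $y\in\pi_dY$ with $x+y=z$. For each such pair $X_x+Y_y\subset S_z$, so Lemma~\ref{line} gives $|X_x|+|Y_y|\leq|S_z\setminus(S_z+1)|$. Hence
$$|(X^*+Y^*)_z|\leq|S_z\setminus(S_z+1)|.$$
Integrating over $z$ gives $|X^*+Y^*|\leq|S\setminus(S+e_d)|$. Now apply Brunn--Minkowski to $X^*$ and $Y^*$.
\end{proof}

\begin{lem}\label{cube}
Let $X,Y\subset\R^d$ be compact sets of positive volume. After applying one invertible linear map to both sets and translating each of them, we have $X,Y\subset[0,1]^d$ and $e_1,\dots,e_d\in D:=(X-X)\cup(Y-Y)$.
\end{lem}

\begin{proof}
The set $D$ is compact and spans $\R^d$. Choose $v_1,\dots,v_d\in D$ with $|\det(v_1,\dots,v_d)|$ maximal, and apply the linear map sending each $v_i$ to $e_i$. The $i$th coordinate of any $v\in D$ is the determinant obtained from $\det(e_1,\dots,e_d)$ on replacing $e_i$ by $v$, so it lies in $[-1,1]$. Thus $X$ and $Y$ have width at most $1$ in every coordinate.
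\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypothesis forces $0<|A|<\infty$. With $X:=tA$, $Y:=(1-t)B$ and $S:=X+Y$, it reads
\begin{equation}\label{hyp}
|S|<\big(|X|^{1/d}+|Y|^{1/d}\big)^d+\min\{|X|,|Y|\}.
\end{equation}
We will show that any measurable $X,Y$ of finite positive volume satisfying \eqref{hyp} also satisfy
\begin{equation}\label{goal}
|\co(S)|\leq\frac{4^d|S|^{2d-1}}{(|X||Y|)^{d-1}}.
\end{equation}
This is enough. Indeed, as $t\leq1-t$, the convex set $\co(S)=t\co(A)+(1-t)\co(B)$ contains translates of $tA$ and $tB$. So after translating $A$ and $B$, and using $|S|\leq2|A|$, we get
$$|\co(A\cup B)|\leq t^{-d}|\co(S)|\leq t^{-d}\,4^d\,2^{2d-1}\big(t(1-t)\big)^{-d(d-1)}|A|\leq16^d\big(t(1-t)\big)^{-d^2}|A|.$$

In proving \eqref{goal} we may assume that $X$ and $Y$ are compact. To see this, take increasing compact sets $X_n\subset X$ with $|X_n|\to|X|$ and with union dense in $X$, and similarly $Y_n\subset Y$. As \eqref{hyp} is strict, it holds for $X_n,Y_n$ when $n$ is large. The sets $\co(X_n+Y_n)$ increase to a dense convex subset of $\co(S)$, which has the same volume as $\co(S)$, so \eqref{goal} passes to the limit.

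Both \eqref{hyp} and \eqref{goal} are invariant under the changes made in Lemma~\ref{cube}, so we may also assume its conclusion. In particular $|\co(S)|\leq2^d$.

\begin{clm}\label{proj}
For every $i$ we have $\min\{|\pi_iX|,|\pi_iY|\}\leq2|S|$.
\end{clm}

\begin{proof}
One of the two sets contains points $p$ and $p+e_i$. The translate of the other set by $p+e_i$ then lies in both $S$ and $S+e_i$ (the Katz--Koester inclusion \cite{KK}). Thus $|S\cap(S+e_i)|\geq\min\{|X|,|Y|\}$, and \eqref{hyp} gives
$$|S\setminus(S+e_i)|<\big(|X|^{1/d}+|Y|^{1/d}\big)^d.$$
By Lemma~\ref{short}, one of the sets, say $X$, has an $i$-fibre $F$ of length greater than $1/2$. Every nonempty $i$-fibre of $F+Y\subset S$ contains a translate of $F$, so $|S|\geq|\pi_iY|/2$.
\end{proof}

Since $\int_S|X\cap(s-Y)|\,ds=|X||Y|$, there is a point $s$ for which $W:=X\cap(s-Y)$ has $|W|\geq|X||Y|/|S|$. By Claim~\ref{proj}, $|\pi_iW|\leq2|S|$ for every $i$, so Loomis--Whitney gives
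$$\left(\frac{|X||Y|}{|S|}\right)^{d-1}\leq|W|^{d-1}\leq(2|S|)^d.$$
This says that the right side of \eqref{goal} is at least $2^d$. As $|\co(S)|\leq2^d$, the proof is complete.
\end{proof}

\section{Repeated sums: Theorem~\ref{iterated}}\label{repeated}

\begin{proof}[Proof of Theorem~\ref{iterated}]
Write $\sigma:=1^d+\dots+k^d\leq k^{d+1}$. The hypothesis forces $k\geq2$ and $0<|A|<\infty$. By the same approximation as before, we may assume that $A$ is compact. By Lemma~\ref{cube} with $X=Y=A$, we may also assume that $A\subset[0,1]^d$ and $e_1,\dots,e_d\in A-A$.

\begin{clm}\label{long}
For every $i$, some $i$-fibre of $A$ has length greater than $1/k$.
\end{clm}

\begin{proof}
Suppose this fails, say for $i=d$. Put $S_0:=\{0\}$ and $S_j:=j\cdot A$ for $1\leq j\leq k$. For $x\in\pi_dA$ we have $(S_j)_{jx}\supset j\cdot A_x$ and $j|A_x|\leq1$, so Lemma~\ref{line} gives
$$|S_j\setminus(S_j+e_d)|\geq j^{d-1}\int_{\pi_dA}j|A_x|\,dx=j^d|A|.$$
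Since $S_j=S_{j-1}+A$ and $e_d\in A-A$, the set $S_j\cap(S_j+e_d)$ contains a translate of $S_{j-1}$. Hence $|S_j|\geq|S_{j-1}|+j^d|A|$. Summing over $j$ gives $|k\cdot A|\geq\sigma|A|$, contrary to the hypothesis.
\end{proof}

Adding the fibre from Claim~\ref{long} to $A$ shows that $|\pi_iA|\leq k|A+A|\leq k|k\cdot A|\leq k\sigma|A|$ for every $i$. By Loomis--Whitney, $|A|^{d-1}\leq(k\sigma|A|)^d$. Therefore
\[|\co(A)|\leq1\leq(k\sigma)^d|A|\leq k^{d(d+2)}|A|.\qedhere\]
\end{proof}

\end{document}
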